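\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ent}{\mathbf{H}}
\DeclareMathOperator{\supp}{supp}

\title{Mixed norm estimates for $k$ transversal waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geometric mean of $k$ transversal solutions of the Schr\"odinger or wave equation in $\R^{1+d}$ obeys the Schr\"odinger Strichartz estimates of dimension $d+k-1$, away from the boundary of the admissible region. For $2\le k\le d-1$ this is the sharp mixed norm range up to the boundary. It extends the bilinear theorem of Lee and Vargas to higher degrees of multilinearity. The proof rests on a $k$-linear estimate over an arbitrary finite set, which improves when the set is spread out.
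\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines, up to the boundary, the spaces $L^q_tL^r_x$ that contain the product of $k$ transversal free waves in $\R^{1+d}$ with $L^2$ data, for every $2\le k\le d-1$.

A single free wave is integrable in space-time because it disperses, and the Strichartz estimates measure this effect. A product of waves travelling in independent directions does better, since the factors also separate from each other. The standard examples suggest that every additional factor is worth exactly one additional space dimension.

\begin{conjecture}[Mixed norm $k$-linear restriction]\label{conj}
Let $2\le k\le d-1$ and $D=d+k-1$. Let $u_1,\dots,u_k$ solve the free Schr\"odinger equation, or the half-wave equations, in $\R^{1+d}$, with frequencies in fixed transversal compact sets. Then
\[
\Big\|\prod_{j=1}^k|u_j|^{1/k}\Big\|_{L^q_tL^r_x}\le C\prod_{j=1}^k\|u_j(0)\|_{2}^{1/k}
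\qquad\text{whenever}\quad q>2,\quad \frac2q+\frac Dr<\frac D2 .
\]
\end{conjecture}

This statement joins two well known problems, although we have not seen it written down in this generality. The case $k=2$ arises from the null form conjectures of Foschi and Klainerman \cite{FK}; see also \cite{Tao1}. After the diagonal estimates of Wolff \cite{Wolff} and Tao \cite{Tao2}, it was proved by Lee and Vargas \cite{LV} for the wave equation. Endline estimates are in \cite{Temur1}, and general phases are treated by Candy \cite{Candy}.

The case $q=r$ is the $L^2$ form of the $k$-linear restriction conjecture \cite{Bennett}, which makes sense for all $k\le d+1$. It was established, up to the endpoint, by Bennett, Carbery and Tao \cite{BCT} for $k=d+1$, by Bejenaru \cite{Bejenaru} for $k=d$ and by Temur \cite{Temur2} for $k=d-1$. Guth \cite{Guth2} proved a weaker $k$-broad version. Very recently Temur \cite{Temur3} proved the diagonal estimate for all $k\le d$, with the endpoint.

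Together with conservation of the $L^2$ norm, Temur's theorem gives the part $q\ge r$ of Conjecture \ref{conj}. For $k\ge3$ and $q<r$ one can interpolate it with the bilinear estimates, but this reaches no further point of the critical line. We prove the whole conjecture.

Here is the precise setting. For $1\le j\le k$, let $\Omega_j\subset\R^d$ be compact with nonempty interior, let $\varphi_j$ be real and smooth near $\Omega_j$, and put
\[
E_jf(t,x)=\int_{\Omega_j}e^{i(x\cdot\xi+t\varphi_j(\xi))}f(\xi)\,d\xi .
\]
We consider two conditions, each imposed for every choice of points $\xi_j\in\Omega_j$.
\begin{itemize}
\item[(T)] The vectors $(1,-\nabla\varphi_j(\xi_j))$, $1\le j\le k$, are linearly independent.
\item[(C)] For each $j$, the quadratic form $\nabla^2\varphi_j(\xi_j)$ is nondegenerate on
\[
W=\{w\in\R^d:\ \nabla\varphi_1(\xi_1)\cdot w=\dots=\nabla\varphi_k(\xi_k)\cdot w\}.
\]
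\end{itemize}
Condition (T) is what we mean by transversality, and (C) is the curvature condition of \cite{Bejenaru,Temur3}. The estimate under study is
\begin{equation}\label{main}
\Big\|\prod_{j=1}^k|E_jf_j|^{1/k}\Big\|_{L^q_tL^r_x(\R^{1+d})}\le C\prod_{j=1}^k\|f_j\|_{L^2(\Omega_j)}^{1/k}.
\end{equation}

\begin{theorem}\label{thm1}
Let $2\le k\le d-1$ and $D=d+k-1$. Suppose that $\varphi_j(\xi)=|\xi|^2$ for all $j$, or that $\varphi_j(\xi)=\pm|\xi|$ and $0\notin\Omega_j$ for all $j$. Assume {\rm(T)}. Then \eqref{main} holds if
\[
q>2\qquad\text{and}\qquad\frac2q+\frac Dr<\frac D2 .
\]
It fails if $q<2$ or $\frac2q+\frac Dr>\frac D2$.
\end{theorem}

For example, the product of three transversal waves in $\R^{1+4}$ lies in $L^a_tL^1_x$ for all $a>2/3$, and $2/3$ cannot be lowered. Interpolation of the earlier results gives $a>3/4$.

Theorem \ref{thm1} is a special case of the next result, which allows curvature of any signature and includes $k=d$.

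\begin{theorem}\label{thm2}
Let $2\le k\le d$ and $D=d+k-1$, and assume {\rm(T)} and {\rm(C)}. Then \eqref{main} holds if
\begin{equation}\label{range}
q>\max\Big(2,\frac{4k}{D}\Big)\qquad\text{and}\qquad\frac2q+\frac Dr<\frac D2 .
\end{equation}
Conversely, \eqref{main} implies $q\ge2$ and $\frac2q+\frac Dr\le\frac D2$.
\end{theorem}

The maximum in \eqref{range} equals $2$ when $k\le d-1$. When $k=d$ and $r\le\frac{2k}{k-1}$, the first condition follows from the second, so the theorem is again sharp up to the boundary. We do not decide the remaining exponents for $k=d$, and we prove no estimates on the boundary.

The proof studies a level set $X$ of the product through the Gram matrices of the $k$ operators on $X$. We split $X$ into a few parts, and for each $j$ we cover each part in two ways. The first cover is by Lipschitz hypersurfaces transverse to the $j$th wave, and each of these carries a bounded amount of its energy. The second is by $(k-1)$-dimensional Lipschitz \emph{sheets}, lying over the span of the other $k-1$ directions. An entropy inequality shows that few sheets are needed for one wave if many hypersurfaces are needed for all the others. The analytic input is a dispersive estimate between two distant sheets.

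Several ingredients have earlier sources. The splitting of a Gram matrix by distance is that of Tomas \cite{Tomas}, and Tacy \cite{Tacy} gives another approach to multilinear restriction through sets of large values. Iterating a Loomis--Whitney type inequality over scales, with nearly constant directions, follows Guth \cite{Guth1}. The passage to a uniform subset is in the spirit of \cite{ANSTV}, and for $k=2$ the two covers resemble the chains and antichains of \cite{ACP}. The dispersive estimate is a Lipschitz form of transverse equidistribution \cite{Guth2}. It uses Lemma \ref{lem:lip}, whose proof is adapted from \cite[Lemma 2.1]{Temur3}. What is new is the use of sheets and the resulting Theorem \ref{thm3}. That theorem takes account of how $X$ is distributed as well as its size, and this is what gives access to $q<r$.

Section \ref{sec:pre} fixes notation and coordinates. Section \ref{sec:set} states the estimate on finite sets and reduces it to a bound for Gram matrices. The covers are constructed in Section \ref{sec:part}, and the matrix bound is proved in Section \ref{sec:main}. Theorems \ref{thm1} and \ref{thm2} are deduced in Section \ref{sec:mixed}.

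\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
From now on $2\le k\le d$, and (T) and (C) hold. We write
\[
n=d+1,\qquad m=n-k\ge1,\qquad D=n+k-2 .
\]
The cardinality of a finite set $X$ is $|X|$, and $B_T$ is any ball of radius $T$. Constants implicit in $\lesssim$ may depend on the phases, on $\epsilon$ and on the parameters fixed below. They never depend on the functions, the finite sets or the scale $T$. In an exponent, $O(\epsilon)$ is at most $\epsilon$ times a constant depending only on $n$.

\subsection{Adapted coordinates}\label{sec:coord}
Fix $0<\epsilon<\frac1{8n}$ and points $\xi_j\in\Omega_j$. Complete the $k$ vectors in (T) to a basis of $\R^n$, and let $p=(p_1,\dots,p_n)$ be the coordinates in this basis. When the $j$th wave is under discussion we write
\[
p=(s,z)=(s,v,y),\qquad s=p_j,\quad v=(p_i)_{i\le k,\,i\ne j},\quad y=(p_{k+1},\dots,p_n).
\]
The variable dual to $z=(v,y)$ is $\omega=(\mu,\eta)\in\R^{k-1}\times\R^m$.

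In the dual coordinates, the tangent plane of the graph of $\varphi_j$ at $\xi_j$ is parallel to the $j$th coordinate hyperplane. Hence there is a smooth function $h_j$, vanishing at $0$ together with its gradient, with the following property. If $\nu>0$ is small and $f$ is supported close enough to $\xi_j$, then
\begin{equation}\label{local}
|E_jf(p)|=\Big|\int_{|\omega|\le\nu}e^{i\Phi_j(p,\omega)}g(\omega)\,d\omega\Big|,\qquad
\Phi_j(p,\omega)=s\,h_j(\omega)+z\cdot\omega,
\end{equation}
for some $g$ with $\|g\|_2\sim\|f\|_2$.

The intersection of the $k$ tangent spaces is the $\eta$-space, so (C) says that $\nabla^2_\eta h_j(0)$ is invertible. By the inverse function theorem there is $C_0\ge1$ such that, for $\omega,\omega'$ in a fixed neighborhood of $0$,
\begin{equation}\label{curv}
\begin{split}
|\nabla h_j(\omega)-\nabla h_j(\omega')|&\le C_0|\omega-\omega'|,\\
|\eta-\eta'|&\le C_0\big(|\mu-\mu'|+|\nabla_\eta h_j(\omega)-\nabla_\eta h_j(\omega')|\big).
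\end{split}
\end{equation}

We choose the remaining parameters in this order.
\begin{enumerate}
\item $K$ is a large power of two, depending on $n$ and $\epsilon$.
\item $\sigma\le (nK^2)^{-1}$ is small, depending also on $C_0$. We put $\kappa=\sigma/(nK)$.
\item $\nu<1/4$ is so small that, on the ball $|\omega|\le2\nu$, we have \eqref{curv} and
\begin{equation}\label{flat}
|\nabla h_j|\le\sigma^3 .
\end{equation}
\end{enumerate}
We work on the lattice $\Lambda=\Z^k\times\kappa\Z^m$. Distances between its points are Euclidean distances in the adapted coordinates.

\subsection{Gram matrices}
Take a smooth function $0\le\chi\le1$, supported in $|\omega|<2\nu$ and equal to $1$ on $|\omega|\le\nu$. Define
\[
\cK_j(p)=\int e^{i\Phi_j(p,\omega)}\chi(\omega)\,d\omega .
\]
For finite $Y,Y'\subset\Lambda$, let $A_j(Y,Y')$ be the $\ell^2$ operator norm of the matrix $(\cK_j(p-p'))_{p\in Y,p'\in Y'}$, and let $A_j(Y)=A_j(Y,Y)$.

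This matrix is $R_YR_{Y'}^*$, where $R_Y:L^2\to\ell^2(Y)$ sends $g$ to $\int e^{i\Phi_j(\cdot,\omega)}\chi^{1/2}g\,d\omega$. Thus $A_j(Y)=\|R_Y\|^2$, and
\begin{equation}\label{Aprop}
A_j(Y\cup Y')\le A_j(Y)+A_j(Y'),\qquad A_j(Y,Y')^2\le A_j(Y)A_j(Y').
\end{equation}
Translates and derivatives of the integral in \eqref{local} are integrals of the same form. So for $f$ as in \eqref{local} and any fixed $C$, Sobolev's inequality on a ball gives
\begin{equation}\label{sob}
\sum_{p\in Y}\ \sup_{|p'-p|\le C}|E_jf(p')|^2\lesssim A_j(Y)\|f\|_2^2 .
\end{equation}

\section{A $k$-linear estimate on finite sets}\label{sec:set}

For a finite set $X\subset\R^n$ put
\[
\cM(X)=\sup_{T\ge1}\ \sup_{B_T}\ \min\Big\{T,\ \big(T^{-m/2}|X\cap B_T|\big)^{1/k}\Big\}.
\]
In the original coordinates, let $E_j^\sharp f(p)=\sup_{|p'-p|\le n}|E_jf(p')|$.

\begin{theorem}\label{thm3}
For every $\epsilon>0$ and every finite $X\subset\Z^n$,
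\[
\sum_{p\in X}\prod_{j=1}^kE_j^\sharp f_j(p)^{2/k}\lesssim|X|^\epsilon\,\cM(X)\prod_{j=1}^k\|f_j\|_2^{2/k}.
\]
\end{theorem}

One always has $\cM(X)\le|X|^{2/(n+k)}$, and this bound corresponds to the diagonal estimate. However, $\cM(X)$ is much smaller unless a ball of radius about $|X|^{2/(n+k)}$ contains much of $X$. In particular it is smaller when $X$ has many small time slices, which is the situation relevant to $q<r$.

Theorem \ref{thm3} follows from a statement in which the functions $f_j$ no longer appear.

\begin{proposition}\label{prop:gram}
In the setting of Section \ref{sec:coord}, every finite $Y\subset\Lambda$ can be partitioned into $\lesssim|Y|^{O(\epsilon)}$ sets $Y'$, each satisfying
\[
\prod_{j=1}^kA_j(Y')^{1/k}\lesssim|Y|^{O(\epsilon)}\cM(Y).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
For each tuple $(\xi_1,\dots,\xi_k)$, Section \ref{sec:coord} provides a product neighborhood on which \eqref{local} is valid. By compactness we can split each $\Omega_j$ into finitely many pieces so that every product of pieces lies in one such neighborhood. Since $2/k\le1$, it suffices to treat one product of pieces.

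Move each point of $X$ to a nearest point of $\Lambda$, and let $Y$ be the image. This map moves points a bounded distance and is boundedly many to one. Hence $|Y|\le|X|$ and $\cM(Y)\lesssim\cM(X)$. By H\"older's inequality and \eqref{sob}, the points sent to one part $Y'$ contribute
\[
\lesssim\prod_jA_j(Y')^{1/k}\|f_j\|_2^{2/k}.
\]
Sum over the parts and rename $\epsilon$.
\end{proof}

\section{Partitioning into graphs and sheets}\label{sec:part}

\begin{definition}
Fix $j$ and write points as in Section \ref{sec:coord}. A finite subset of $\Lambda$ is a \emph{$j$-graph} if any two of its points satisfy
\[
|s-s'|\le\sigma^{-2}|z-z'|.
\]
It is a \emph{$j$-sheet} if any two of its points satisfy
\[
|s-s'|\le\sigma^{-1}|v-v'|\qquad\text{and}\qquad|y-y'|\le\sigma|v-v'|.
\]
\end{definition}

\subsection{One scale}
Let $1\le j\le k$. A \emph{$j$-line} in $\{0,\dots,K-1\}^n$ is obtained by fixing all coordinates except the $j$th. A \emph{$j$-fiber} is obtained by fixing the coordinates with index $i\le k$, $i\ne j$. Products and sums over $i\ne j$ always run over $1\le i\le k$. Put $H=(1+n\log_2K)^{2k}$.

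\begin{lemma}\label{lem:one}
Let $\cC\subset\{0,\dots,K-1\}^n$ be nonempty. There are $\cC'\subset\cC$ and powers of two $N$, $a_j\le K$ and $b_j\le K^n$ such that:
\begin{enumerate}
\item $|\cC'|=N\ge|\cC|/(2^{n+1}H)$, and all points of $\cC'$ are congruent modulo $2$;
\item each $j$-line contains at most $a_j$ points of $\cC'$, and each $j$-fiber at most $b_j$;
\item $b_j\prod_{i\ne j}a_i\le2(2H)^kN$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC_0$ be a largest congruence class of $\cC$ modulo $2$. For a point of $\cC_0$, count the points of $\cC_0$ on each of the $k$ lines and $k$ fibers through it, and round these numbers up to powers of two. There are at most $H$ outcomes. So one outcome $(a_j,b_j)_j$ is shared by a set $\cC_1$ with $|\cC_1|\ge|\cC_0|/H$. Take $\cC'\subset\cC_1$ whose cardinality $N$ is a power of two with $N\ge|\cC_1|/2$. This gives (1) and (2).

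At most $2|\cC_0|/a_i$ of the $i$-lines meet $\cC_1$, and at most $2|\cC_0|/b_j$ of the $j$-fibers do. Let $Z$ be uniformly distributed on $\cC_1$, and let $\Ent$ denote Shannon entropy. Then
\[
\Ent\big(Z_i\mid\text{the other $n-1$ coordinates}\big)\ge\log|\cC_1|-\log\frac{2|\cC_0|}{a_i}\ge\log\frac{a_i}{2H}.
\]
Since conditioning reduces entropy, the chain rule gives
\[
\log\frac{2|\cC_0|}{b_j}\ge\Ent\big((Z_i)_{i\le k,\,i\ne j}\big)\ge\sum_{i\ne j}\log\frac{a_i}{2H}.
\]
As $|\cC_0|\le2HN$, this proves (3).
\end{proof}

We take $K$ so large that $2^{n+1}H^3\le K^\epsilon$ and $2(2H)^k\le K^\epsilon$.

\subsection{All scales}
Identify $\Lambda$ with $\Z^n$ by dividing $y$ by $\kappa$. A \emph{box of level $L\ge0$} is a subset of $\Lambda$ corresponding to $K^Lc+\{0,\dots,K^L-1\}^n$, where $c\in\Z^n$ is its \emph{index}. A box of level $L\ge1$ has $K^n$ children of level $L-1$, labelled by $\{0,\dots,K-1\}^n$.

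\begin{proposition}\label{prop:part}
Let $Y\subset\Lambda$ be finite and nonempty, and let $J\ge1$. There are a set $Y'\subset Y$ with $|Y'|\ge K^{-\epsilon J}|Y|$ and numbers $\alpha_{j,L},\beta_{j,L}$, for $0\le L\le J$, with these properties.
\begin{enumerate}
\item $\alpha_{j,0}=\beta_{j,0}=1$, and $\alpha_{j,L}$ is nondecreasing in $L$ and at most $K^L$.
\item If $Q$ is a box of level $L$, then $Y'\cap Q$ can be partitioned into at most $\alpha_{j,L}$ $j$-graphs, and also into at most $\beta_{j,L}$ $j$-sheets.
\item If moreover $Q$ meets $Y'$, then $\beta_{j,L}\prod_{i\ne j}\alpha_{i,L}\le K^{\epsilon L}|Y'\cap Q|$ for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $Y=Y_0\supset Y_1\supset\dots\supset Y_J=Y'$ so that all boxes of level $l$ that meet $Y_l$ contain equally many of its points. This holds for $l=0$.

Given $Y_{l-1}$, apply Lemma \ref{lem:one} to the occupied children of each occupied box of level $l$, and delete the children outside $\cC'$. The list $(N,(a_j,b_j)_j)$ takes at most $H^2$ values. Choose the value $(N_l,(a_{j,l},b_{j,l})_j)$ that accounts for the most points, and keep only the boxes with this value. The result is $Y_l$, and $|Y_l|\ge K^{-\epsilon}|Y_{l-1}|$.

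Later steps delete only whole boxes of level $l$. Hence a box of level $L$ that meets $Y'$ contains exactly $N_1\cdots N_L$ of its points. Properties (1) and (3) follow with
\[
\alpha_{j,L}=\prod_{l=1}^La_{j,l},\qquad\beta_{j,L}=\prod_{l=1}^Lb_{j,l}.
\]

To find the graphs, number the occupied children on each $j$-line of each box of level $l$ by distinct integers in $[1,a_{j,l}]$. Color a point of $Y'\cap Q$ by the numbers of the boxes of levels $0,\dots,L-1$ that contain it. There are at most $\alpha_{j,L}$ colors.

Let $p\ne p'$ have the same color, and let $l$ be the lowest level at which they share a box. They lie in different children with the same number, so these children are not on one $j$-line. By the congruence condition, their labels differ by at least $2$ in a coordinate other than the $j$th. Thus $|z-z'|\ge\kappa K^{l-1}$, while $|s-s'|\le K^l$. Since $K/\kappa=nK^2/\sigma\le\sigma^{-2}$, each color class is a $j$-graph.

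To find the sheets, color in the same way with $j$-fibers in place of $j$-lines. The two children now differ in a coordinate $i\le k$ with $i\neq j$. Therefore
\[
|v-v'|\ge K^{l-1},\qquad|s-s'|\le K^l,\qquad|y-y'|\le n\kappa K^l=\sigma K^{l-1}.
\]
Since $K\le\sigma^{-1}$, each color class is a $j$-sheet.
\end{proof}

\section{Main analytic argument}\label{sec:main}

In the first three subsections $j$ is fixed and is omitted from $h_j$, $\Phi_j$ and $\cK_j$.

\subsection{Graphs}

\begin{lemma}\label{lem:graph}
If $\Gamma$ is a $j$-graph, then $A_j(\Gamma)\lesssim1$.
\end{lemma}

\begin{proof}
For $p,p'\in\Gamma$ and $\omega\in\supp\chi$, \eqref{flat} gives
\[
|\nabla_\omega\Phi(p-p',\omega)|=|z-z'+(s-s')\nabla h(\omega)|\ge(1-\sigma)|z-z'|\gtrsim|p-p'|.
\]
Integration by parts yields $|\cK(p-p')|\lesssim(1+|p-p'|)^{-n-1}$. Now apply Schur's test.
\end{proof}

\subsection{An estimate for Lipschitz phases}
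The Fourier transform of a function on a flat sheet has the same $L^2$ norm on every graph over the $\mu$-space. The next lemma gives the corresponding upper bound for Lipschitz sheets and Lipschitz graphs, with a small loss. The argument is that of \cite[Lemma 2.1]{Temur3}, in a discrete and vector valued form.

\begin{lemma}\label{lem:lip}
There is $\sigma_0=\sigma_0(n,\epsilon)>0$ with the following property. Let $\rho\ge1$, let $V\subset\Z^{k-1}$, and let $I$ be a measurable subset of a unit cube in $\R^{k-1}$. Let $F:V\to\R^{m+1}$ be $\sigma_0$-Lipschitz with $|F|\le\rho$, and let $G:I\to\R^{m+1}$ be $1$-Lipschitz. Then
\[
S_Fg(v)=\int_Ie^{i(v\cdot\mu+F(v)\cdot G(\mu))}g(\mu)\,d\mu
\]
satisfies $\|S_Fg\|_{\ell^2(V)}\lesssim\rho^\epsilon\|g\|_{L^2(I)}$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n$. By Kirszbraun's theorem and projection onto the ball of radius $\rho$, we may assume that $F$ and $G$ are defined on $\Z^{k-1}$ and $\R^{k-1}$, with the same bounds. For $0<b\le1$, let $M(b)$ be the supremum of $\|S_Fg\|_{\ell^2(\Z^{k-1})}/\|g\|_2$ over all such $F,G$ and all $g$ supported in a cube of side $b$.

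Subtracting a constant from $G$ does not change $|S_Fg|$. We may therefore assume $|G|\le Cb$ on the cube. Expanding $e^{iF\cdot G}$ in a power series and using Parseval's identity, we get
\begin{equation}\label{base}
M(b)\le Ce^{C\rho b}.
\end{equation}

For $u\in\Z^{k-1}$ put $F_u=F(\cdot-u)$, so that $|F-F_u|\le\sigma_0|u|$. Every convex combination of $F$ and $F_u$ obeys the same bounds as $F$. Differentiation along the segment joining them multiplies the output by a component of $F_u-F$ and the input by a component of $G$. Hence
\begin{equation}\label{shift}
\|S_Fg-S_{F_u}g\|_2\le C\sigma_0|u|\,b\,M(b)\|g\|_2 .
\end{equation}

Let $N\ge2$ be an integer. Let $w(u)$ be the Fourier coefficients of a smooth bump supported in the cube of side $b/N$ centered at $0$, normalized by $\sum|w(u)|^2=1$. Then $\sum|u|^2|w(u)|^2\le C(N/b)^2$, and \eqref{shift} gives
\begin{equation}\label{freeze}
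\|S_Fg\|_2\le\|w(u)S_{F_u}g(v)\|_{\ell^2_{u,v}}+C\sigma_0NM(b)\|g\|_2 .
\end{equation}

Write $g=\sum g_\iota$, with the $g_\iota$ supported in disjoint subcubes of side $b/N$. For fixed $v_0$, consider the sequence
\[
u\mapsto w(u)S_{F_u}g_\iota(v_0+u)=w(u)\int e^{iu\cdot\mu}\,e^{i(v_0\cdot\mu+F(v_0)\cdot G(\mu))}g_\iota(\mu)\,d\mu .
\]
Its spectrum lies in the double of the subcube. These doubles have bounded overlap modulo $2\pi$. Use Parseval's identity in $u$ and then sum in $v_0$ to obtain
\[
\|w(u)S_{F_u}g(v)\|_{\ell^2_{u,v}}^2\le C\sum_\iota\sum_u|w(u)|^2\|S_{F_u}g_\iota\|_2^2\le CM(b/N)^2\|g\|_2^2 .
\]
With \eqref{freeze}, this shows that
\[
M(b)\le CM(b/N)+C\sigma_0NM(b).
\]
Choose $N$ with $2C\le N^\epsilon$, and then $\sigma_0$ with $C\sigma_0N\le1/2$. Since $M(b)$ is finite, $M(b)\le N^\epsilon M(b/N)$. Iterate from $b=1$ until $b\le1/\rho$, and apply \eqref{base}.
\end{proof}

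\subsection{Sheets}
Two distant sheets interact only through the rays that join them. We show that the rays leaving a given place have frequencies within about $T^{-1/2}$ of a Lipschitz graph of codimension $m$. By Lemma \ref{lem:lip}, these frequencies receive only about a $T^{-m/2}$ share of the energy.

\begin{proposition}\label{prop:sheet}
Let $T\ge1$, and let $\Sigma,\Sigma'$ be $j$-sheets with
\[
\kappa T\le|p-p'|\le2nKT\qquad\text{for all }p\in\Sigma,\ p'\in\Sigma'.
\]
Then $A_j(\Sigma,\Sigma')\lesssim T^{-m/2+2n\epsilon}$.
\end{proposition}

\begin{proof}
We may assume that both sheets are nonempty. Each then has $O(T^{k-1})$ points, so we may also assume that $T$ is large.

Put $\rho=T^{1/2}$. Write $\chi=\sum_\theta\chi_\theta$ by means of a standard nonnegative smooth partition of unity at scale $1/\rho$. Partition $\Sigma$ and $\Sigma'$ into nonempty pieces $P$ and $P'$ by a grid of cubes of side $\rho$. Take unit vectors $g\in\ell^2(\Sigma)$ and $g'\in\ell^2(\Sigma')$. Define
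\[
\widehat g_P(\omega)=\sum_{p\in P}g(p)e^{-i\Phi(p,\omega)},
\]
and define $\widehat g'_{P'}$ likewise. The quantity to be estimated is
\begin{equation}\label{form}
\sum_{p,p'}\cK(p-p')\overline{g(p)}g'(p')=\sum_{\theta,P,P'}\int\chi_\theta\,\overline{\widehat g_P}\;\widehat g'_{P'}\,d\omega .
\end{equation}

\smallskip
\noindent\emph{Step 1: Reduction to joining rays.}
Call $(\theta,P,P')$ \emph{linked} if
\[
|z-z'+(s-s')\nabla h(\omega)|\le\rho T^\epsilon
\]
for some $\omega\in\supp\chi_\theta$, $p\in P$ and $p'\in P'$.

For a triple that is not linked, rescale $\int\chi_\theta e^{i\Phi(p-p',\omega)}d\omega$ to unit size. The gradient of the phase is then at least $T^\epsilon$ on the support, and its higher derivatives are bounded. So the integral decays faster than any power of $T$. The number of choices of $(\theta,p,p')$ is polynomial in $T$. Hence these triples contribute $O(T^{-n})$ to \eqref{form}.

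For a linked triple, \eqref{curv} and $|s-s'|\lesssim\rho^2$ show that
\begin{equation}\label{link}
|z-z'+(s-s')\nabla h(\omega)|\le\ell
\end{equation}
for \emph{all} $\omega\in\supp\chi_\theta$, $p\in P$ and $p'\in P'$, where $\ell\sim\rho T^\epsilon$. Since $|p-p'|\ge\kappa T$ and $T$ is large, it follows that $|s-s'|\gtrsim T$.

\smallskip
\noindent\emph{Step 2: The frequencies linked to one piece.}
Fix $P$ and $p=(s,z)\in P$. Suppose $(\theta_1,P,P_1')$ and $(\theta_2,P,P_2')$ are linked. Take $\omega_i\in\supp\chi_{\theta_i}$ and $(s_i,z_i)\in P_i'$. We write $\Delta$ for the difference between the quantities with indices $1$ and $2$, and put $\tau=s-s_1$.

Subtract the two instances of \eqref{link}. By \eqref{flat} and the definition of a sheet, $|\Delta s|\,|\nabla h(\omega_2)|\le\sigma^2|\Delta v|$. Therefore
\begin{equation}\label{diff}
|\Delta z-\tau\,\Delta\nabla h|\le\sigma^2|\Delta v|+2\ell .
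\end{equation}
The $v$ components of \eqref{diff}, with \eqref{curv}, give
\begin{equation}\label{dv}
|\Delta v|\le2C_0|\tau||\Delta\omega|+4\ell .
\end{equation}
The $y$ components, with $|\Delta y|\le\sigma|\Delta v|$, give
\[
|\tau||\Delta\nabla_\eta h|\le2\sigma|\Delta v|+2\ell\le4\sigma C_0|\tau||\Delta\omega|+10\ell .
\]
Insert this in the second line of \eqref{curv}, and require $4\sigma C_0^2\le1/2$. We find
\begin{equation}\label{deta}
|\Delta\eta|\le3C_0|\Delta\mu|+\delta,\qquad\text{where }\delta\sim T^{\epsilon-1/2}.
\end{equation}

We draw two conclusions. First, take $\theta_1=\theta_2$ and $\omega_1=\omega_2$ in \eqref{dv}. Then $|\Delta v|\le4\ell$, so the two points of $\Sigma'$ are $O(\ell)$ apart. Thus each pair $(\theta,P)$ is linked to $O(T^{n\epsilon})$ pieces $P'$.

Second, let $\Omega_P$ be the union of the sets $\supp\chi_\theta$ over all linked triples containing $P$. If $\Omega_P$ is nonempty, define $G_0:\R^{k-1}\to\R^m$ componentwise by
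\[
G_{0,i}(\mu)=\inf_{(\mu',\eta')\in\Omega_P}\big(\eta_i'+3C_0|\mu-\mu'|\big).
\]
Each component is $3C_0$-Lipschitz, and \eqref{deta} implies
\begin{equation}\label{nbhd}
\Omega_P\subset\{(\mu,G_0(\mu)+e):\ \mu\in\R^{k-1},\ e\in[0,\delta]^m\}.
\end{equation}

\smallskip
\noindent\emph{Step 3: Equidistribution.}
Fix $e\in[0,\delta]^m$. Write $\omega(\mu)=(\mu,G_0(\mu)+e)$, and let $I=\{\mu:|\omega(\mu)|\le2\nu\}$. Fix a point $(s_0,v_0,y_0)\in P$. A point $(s,v,y)$ of $P$ is determined by $v$, so we can define
\[
F(v)=\big(\sigma^2(s-s_0),\ y-y_0\big),\qquad G(\mu)=\big(\sigma^{-2}h(\omega(\mu)),\ G_0(\mu)+e\big).
\]
Then $F$ is $2\sigma$-Lipschitz and $|F|\lesssim\rho$. By \eqref{flat}, $G$ is $C_1$-Lipschitz on $I$, where $C_1$ depends only on $n$ and $C_0$. Moreover
\[
|\widehat g_P(\omega(\mu))|=\Big|\sum_{p\in P}g(p)e^{-i(v\cdot\mu+F(v)\cdot G(\mu))}\Big|.
\]
Our last requirement on $\sigma$ is $2\sigma C_1\le\sigma_0$. The adjoint form of Lemma \ref{lem:lip}, applied to $C_1F$ and $G/C_1$, gives
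\[
\int_I|\widehat g_P(\omega(\mu))|^2\,d\mu\lesssim T^\epsilon\|g\|_{\ell^2(P)}^2 .
\]
Integrate in $e$, and use \eqref{nbhd} and the first conclusion of Step 2:
\[
\sum_{(\theta,P,P')\text{ linked}}\int\chi_\theta|\widehat g_P|^2\lesssim T^{n\epsilon}\sum_P\int_{\Omega_P}|\widehat g_P|^2\lesssim T^{(n+1)\epsilon}\delta^m\lesssim T^{-m/2+2n\epsilon}.
\]
The same bound holds for $g'$, by symmetry. The Cauchy--Schwarz inequality, applied to the linked terms of \eqref{form}, finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gram}}
Let $J\ge1$ be the least integer with $K^J\ge|Y|^4$. Apply Proposition \ref{prop:part} to $Y$, then to what is left, and so on, always with this $J$. The set is exhausted after $\lesssim K^{\epsilon J}(1+\log|Y|)\lesssim|Y|^{O(\epsilon)}$ steps. Let $Y'$ be one of the parts, with its numbers $\alpha_{j,L}$ and $\beta_{j,L}$. We claim that
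\begin{equation}\label{claim}
A_j(Y')\lesssim J\max_{0\le L<J}\ \min\big\{\alpha_{j,L},\ K^{L(-m/2+2n\epsilon)}\beta_{j,L}\big\}.
\end{equation}
The minimum equals $1$ for $L=0$, so bounded terms are harmless.

Call two points \emph{$L$-close} if the indices of their boxes of level $L$ differ by at most $1$ in every coordinate. Points that are $L$-close are also $(L+1)$-close. We split the matrix $(\cK_j(p-p'))_{p,p'\in Y'}$ according to the first level at which $p$ and $p'$ are close.

The $0$-close pairs give a matrix of bounded norm. If $p,p'$ are not $J$-close, then $|p-p'|\ge\kappa K^J$. Single points are sheets, so Proposition \ref{prop:sheet} with $T=|p-p'|/\kappa$ gives
\[
|\cK_j(p-p')|\lesssim K^{-J/4}\le|Y|^{-1}.
\]
These pairs also give a matrix of bounded norm.

Now let $0\le L<J$. The pairs that are $(L+1)$-close but not $L$-close form blocks $Q\times Q'$, where $Q$ and $Q'$ have level $L$. Each box has at most $(3K)^n$ partners. So the norm of this part is $\lesssim\max A_j(Y'\cap Q,Y'\cap Q')$, with the maximum taken over these blocks.

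There are two bounds for a block. The partition into graphs, Lemma \ref{lem:graph} and \eqref{Aprop} give
\[
A_j(Y'\cap Q,Y'\cap Q')\lesssim\alpha_{j,L}.
\]
The partition into sheets divides the block into an array with at most $\beta_{j,L}$ rows and columns. Proposition \ref{prop:sheet} applies to each entry with $T=K^L$, so
\[
A_j(Y'\cap Q,Y'\cap Q')\lesssim K^{L(-m/2+2n\epsilon)}\beta_{j,L}.
\]
Summing over $L$ proves \eqref{claim}.

For each $i$, let $L_i$ attain the maximum in \eqref{claim} for $A_i(Y')$. Choose $j$ so that $L=L_j$ is the largest of these. Then $A_i(Y')\lesssim J\alpha_{i,L_i}\le J\alpha_{i,L}$ for all $i$, and hence
\[
\prod_{i=1}^kA_i(Y')\lesssim J^kK^{kL}.
\]
Alternatively, use the second term of the minimum for the index $j$. If $Q$ is a box of level $L$ that meets $Y'$, then Proposition \ref{prop:part}(3) gives
\[
\prod_{i=1}^kA_i(Y')\lesssim J^kK^{L(-m/2+2n\epsilon)}\beta_{j,L}\prod_{i\ne j}\alpha_{i,L}
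\lesssim|Y|^{O(\epsilon)}K^{-Lm/2}|Y\cap Q|.
\]
Since $Q$ is covered by $O(1)$ balls of radius $K^L$, the smaller of the two bounds is $\lesssim|Y|^{O(\epsilon)}\cM(Y)^k$. \qed

\section{The estimate on finite sets implies mixed norm bounds}\label{sec:mixed}

\subsection{Sufficiency in Theorem \ref{thm2}}
Normalize $\|f_j\|_2=1$, and put
\[
U(p)=\prod_jE_j^\sharp f_j(p)^{1/k},\qquad p=(t,x)\in\Z\times\Z^d .
\]
Then $U\lesssim1$, and the left side of \eqref{main} is at most $\|U\|_{\ell^q_t\ell^r_x}$.

For dyadic $\lambda$, let $X_\lambda=\{\lambda<U\le2\lambda\}$. We have $\cM(X)\le|X|^{1/2}$ for every finite $X$. So Theorem \ref{thm3} gives $\lambda^2|X|\lesssim|X|^{3/4}$ for every finite $X\subset X_\lambda$. Hence
\begin{equation}\label{size}
|X_\lambda|\lesssim\lambda^{-8}.
\end{equation}

For dyadic $a\ge1$, let $X=X_{\lambda,a}$ be the union of the time slices of $X_\lambda$ with cardinality in $[a,2a)$. Suppose there are $\tau\ge1$ such slices. Then
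\[
|X\cap B_T|\lesssim a\min(T,\tau).
\]
Put $\vartheta_*=\min(1/k,2/D)$. Then $k\vartheta_*\le1$ and $\vartheta_*(n+k)/2\ge1$. Bound the minimum in $\cM(X)$ by the geometric mean with weights $1-k\vartheta_*$ and $k\vartheta_*$. Since $k+m/2=(n+k)/2$, this gives
\begin{align*}
\cM(X)&\lesssim\sup_{T\ge1}\ T^{1-\vartheta_*(n+k)/2}\big(a\min(T,\tau)\big)^{\vartheta_*}\\
&\le a^{\vartheta_*}\sup_{T\ge1}\ \min(T,\tau)^{1-D\vartheta_*/2}=a^{\vartheta_*}\tau^{1-D\vartheta_*/2}.
\end{align*}
Theorem \ref{thm3} and \eqref{size} now yield, for $\vartheta=\vartheta_*$,
\begin{equation}\label{weak}
\lambda^2a^{1-\vartheta}\tau^{D\vartheta/2}\lesssim\lambda^{-8\epsilon}.
\end{equation}

By Plancherel's theorem and Sobolev's inequality, $\sum_xE_j^\sharp f_j(t,x)^2\lesssim1$ for each $t$. H\"older's inequality gives $\lambda^2a\lesssim1$, which implies \eqref{weak} for $\vartheta=0$. Taking geometric means, we obtain \eqref{weak} for all $0\le\vartheta\le\vartheta_*$.

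Define $q_0,r_0$ by $2/r_0=1-\vartheta$ and $2/q_0=D\vartheta/2$. As $\vartheta$ varies, these are exactly the pairs with
\[
\frac2{q_0}+\frac D{r_0}=\frac D2,\qquad q_0\ge\max\Big(2,\frac{4k}D\Big),
\]
and \eqref{weak} reads $a^{1/r_0}\tau^{1/q_0}\lesssim\lambda^{-1-4\epsilon}$.

If $(q,r)$ satisfies \eqref{range}, there are such a pair and a number $0<\gamma<1$ with $1/q\le\gamma/q_0$ and $1/r\le\gamma/r_0$. Therefore
\[
\|U\mathbf 1_{X_{\lambda,a}}\|_{\ell^q\ell^r}\lesssim\lambda\,a^{1/r}\tau^{1/q}\lesssim\lambda^{1-\gamma(1+4\epsilon)}.
\]
Choose $\epsilon$ so that the last exponent is positive. By \eqref{size}, only $O(1+|\log\lambda|)$ values of $a$ occur. Summing over $a$ and over dyadic $\lambda\lesssim1$ proves \eqref{main}.

\subsection{Necessity in Theorem \ref{thm2}}
Both examples are standard. Use adapted coordinates at interior points $\xi_j\in\Omega_j$. For large $R$ and a small constant $c$, let $g$ in \eqref{local} be the indicator function of
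\[
|\mu|\le cR^{-1},\qquad|\eta|\le cR^{-1/2}.
\]
This set has measure $\sim R^{-D/2}$. The phase $\Phi_j$ is $O(c)$ for $p$ in
\[
\Pi=\{|p_1|,\dots,|p_k|\le R,\ |y|\le R^{1/2}\}.
\]
So the corresponding functions satisfy $|E_jf_j|\gtrsim R^{-D/4}\|f_j\|_2$ on $\Pi$, for every $j$.

The set $\Pi$ is a symmetric convex body with volume $\sim R^{1+D/2}$ and extent $\sim R$ in time. By convexity, its time slices have measure $\gtrsim R^{D/2}$ on an interval of length $\sim R$. Thus \eqref{main} forces $R^{1/q+D/(2r)-D/4}\lesssim1$, that is, $\frac2q+\frac Dr\le\frac D2$.

Next, choose smooth $f_j$, compactly supported in the interior of $\Omega_j$, with $|E_jf_j|\ge2$ near the origin. Given $N$, add up the translates of $E_jf_j$ by the vectors $(l,x_l)$, $1\le l\le N$. The function $E_jf_j$ decays rapidly in $x$, uniformly for $|t|\le N+1$. If the $x_l$ are sufficiently separated, the sum therefore has data of norm $\lesssim N^{1/2}$, and has modulus at least $1$ on a ball of fixed radius about each $(l,x_l)$. Then \eqref{main} gives $N^{1/q}\lesssim N^{1/2}$, so $q\ge2$. This completes the proof of Theorem \ref{thm2}.

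\subsection{Proof of Theorem \ref{thm1}}
Since $4k\le2D$ when $k\le d-1$, it only remains to check (C). For $\varphi_j=|\xi|^2$ the Hessian is definite, so (C) holds.

For $\varphi_j=\pm|\xi|$ we argue as in \cite[Corollary 1.3]{Temur3}. The Hessian is semidefinite, and its kernel is spanned by the unit vector $e_j=\nabla\varphi_j(\xi_j)$. Its restriction to $W$ is thus nondegenerate unless $e_j\in W$. In that case $e_i\cdot e_j=1$, and so $e_i=e_j$, for all $i$. This contradicts (T). \qed

\end{document}
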